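\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title[Phase transitions for toral eigenfunctions]{Phase transitions for the Planck-scale mass of toral Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
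We find the exact scale above which every eigenfunction of a typical energy level $4\pi^2n$ of the flat two-dimensional torus has equidistributed $L^2$-mass. The threshold is $r_2(n^2)$ times the Planck scale, and at the threshold the discrepancy has an explicit limit law. In particular, the critical power of $\log n$ whose existence was conjectured by Granville and Wigman is $\frac12\log 3$. We also give an asymptotic formula for the number of exceptional levels.

This is the first of infinitely many transitions. As the balls shrink, the largest normalised mass takes the values $2,3,4,\ldots$ in turn, reaching $m$ at the exponent $\log(2^m-1)/(2m-2)$. We locate each transition and find its limit law, by determining the distribution of the shortest arc of a circle that carries $m$ lattice points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Berry's random wave conjecture \cite{Berry} suggests that a typical Laplace eigenfunction gives each ball its fair share of $L^2$-mass, as long as the radius is large compared with the wavelength, or \emph{Planck scale}. On the torus $\T^2$, where $\T=\R/\Z$, the eigenvalues are $4\pi^2n$ with $n$ a sum of two squares, and the Planck scale is $n^{-1/2}$. The following is known for balls of radius $r$.

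--- Lester and Rudnick \cite{LR}, improving on Hezari and Rivi\`ere \cite{HR}, proved equidistribution for $r>n^{-1/2+o(1)}$ along a density one subsequence of any orthonormal eigenbasis.

--- Granville and Wigman \cite[Corollaries 2.3 and 3.2]{GW} considered \emph{all} eigenfunctions of almost every level, with $r=(\log n)^A/\sqrt n$. They proved equidistribution for $A>1+\frac13\log2=1.231\ldots$, and showed that this exponent cannot be lowered beyond $\frac12\log 2=0.346\ldots$. They conjectured that there is a critical exponent, without proposing a value, and argued heuristically that it should be at least $\frac12\log3$ \cite[Remark 3.3]{GW}.

--- Wigman and Yesha \cite{WY} and Sartori \cite{Sa} studied the mass of a given flat eigenfunction in a ball with a random centre.

We settle the conjecture of Granville and Wigman in a sharp form, and then determine how much mass can concentrate below the critical scale.

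\subsection{Toral eigenfunctions}
Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put $\Ec_n=\{\lambda\in\Z[i]:|\lambda|^2=n\}$ and $r_2(n)=|\Ec_n|$. The eigenfunctions of level $n$ are the sums $f(y)=\sum_{\lambda\in\Ec_n}c_\lambda e(\langle\lambda,y\rangle)$, where $e(t)=e^{2\pi it}$. We view them as periodic functions on $\R^2$. Define the \emph{maximal mass} and the \emph{discrepancy} by
\[
\Mc(n,r)=\sup_{f,x}\frac1{\pi r^2}\int_{B_x(r)}f^2,\qquad
\Dc(n,r)=\sup_{f,x}\bigg|\frac1{\pi r^2}\int_{B_x(r)}f^2-1\bigg|,
\]
where $x$ is arbitrary and $f$ runs over the real eigenfunctions of level $n$ with $\int_{\T^2}f^2=1$.

For $m\ge2$ let $\delta_m(n)$ be the least diameter of a set of $m$ points of $\Ec_n$ (infinite if $r_2(n)<m$). By \cite[Corollary 2.2]{GW}, $\Dc(n,r)\ll r_2(n)(r\delta_2(n))^{-3/2}$. Removing the factor $r_2(n)$ gives a bound that is sharp for every level.

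\begin{theorem}\label{thm:all}
For all $n\in S$ and $r\ge1/\delta_2(n)$ we have
\[
\sup_{r'\ge r}\Dc(n,r')\asymp(r\delta_2(n))^{-3/2},
\]
with absolute constants. For smaller $r$ the left-hand side is $\gg1$.
\end{theorem}

\subsection{The threshold for equidistribution}
Densities are always relative to $S$, and a limit holds \emph{for almost all $n$} if it holds along a subset of density one. Put
\[
\rho_2(n)=\frac{r_2(n^2)}{2\pi\sqrt n},\qquad
K(t)=\frac{J_1(2\pi t)}{\pi t}=\frac2\pi\int_{-1}^1\sqrt{1-x^2}\,e(tx)\,dx,
\]
and for $0<u<1$ let $\ell(u)$ be the measure of $\{t\ge0:|K(t)|>u\}$.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item Let $r_0(n)$ be any positive function. Then $\sup_{r\ge r_0(n)}\Dc(n,r)\to0$ for almost all $n$ if and only if $r_0(n)/\rho_2(n)\to\infty$ for almost all $n$.
\item For $t>0$ and $0<u<1$, the set of $n$ with $\Dc(n,t\rho_2(n))\le u$ has density $\exp(-\ell(u)/t)$.
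\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exponent}
Let $r=(\log n)^A/\sqrt n$. If $A>\frac12\log3$, then $\sup_{r'\ge r}\Dc(n,r')\to0$ for almost all $n$. If $A<\frac12\log3$, then $\Dc(n,r)\ge1-o(1)$ for almost all $n$. If instead
\[
r\sqrt n=(\log n)^{\frac12\log3}\cdot3^{\,v\sqrt{\frac12\log\log n}}
\]
with $v\in\R$ fixed, then for each $0<u<1$ the set of $n$ with $\Dc(n,r)\le u$ has density $(2\pi)^{-1/2}\int_{-\infty}^ve^{-x^2/2}dx$.
\end{corollary}

\subsection{Concentration of mass below the threshold}
For $m\ge2$ define
\[
\nu_m(n)=\prod_{\substack{p^{e}\|n\\p\equiv1\ (4)}}\big((e+1)^m-e^m\big),\qquad
\rho_m(n)=\frac{2\,\nu_m(n)^{1/(m-1)}}{\pi\sqrt n}.
\]
This agrees with the definition of $\rho_2$, since $\nu_2(n)=r_2(n^2)/4$. For almost all $n$ we have (see section \ref{sec:standard})
\begin{equation}\label{eq:rho}
\rho_m(n)\sqrt n=(\log n)^{A_m+o(1)},\qquad A_m=\frac{\log(2^m-1)}{2(m-1)}.
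\end{equation}
The exponents $A_2=0.549\ldots$, $A_3=0.486\ldots$, $A_4=0.451\ldots$ decrease strictly to $\frac12\log2$.

Put $g_2=2$, and $g_m=2\cdot m!$ for $m\ge3$. For $m-1<u<m$ let $E_m(u)$ be the set of $(s_1,\ldots,s_{m-1})\in\R^{m-1}$ for which the matrix $(K(s_i-s_j))_{i,j\le m}$, with $s_m=0$, has an eigenvalue exceeding $u$. We shall see that its volume $|E_m(u)|$ is positive and finite.

\begin{theorem}\label{thm:stairs}
Fix $m\ge2$.
\begin{enumerate}
\item Suppose that $r=r(n)$ satisfies $r/\rho_m(n)\to0$ and $r/\rho_{m+1}(n)\to\infty$ for almost all $n$. Then $\Mc(n,r)\to m$ for almost all $n$. This applies to $r=(\log n)^A/\sqrt n$ with $A_{m+1}<A<A_m$.
\item For $t>0$ and $m-1<u<m$, the set of $n$ with $\Mc(n,t\rho_m(n))\le u$ has density $\exp\big(-|E_m(u)|/(g_mt^{m-1})\big)$.
\item If $r=(\log n)^A/\sqrt n$ with $0<A<\frac12\log2$, then for almost all $n$
\[
\Mc(n,r)\sim\frac{r_2(n)}{\pi^2r\sqrt n}.
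\]
\end{enumerate}
\end{theorem}

The transitions reflect the following law for lattice points.

\begin{theorem}\label{thm:arcs}
For $m\ge2$ and $s>0$, the set of $n$ with $\rho_m(n)\delta_m(n)>s$ has density $\exp(-ms^{m-1}/g_m)$.
\end{theorem}

The closest earlier result is that of Kurlberg and Lester \cite{KL}, who showed that for almost all $n$ the points of $\Ec_n$ have Poisson statistics at the scale of the mean spacing. The extreme spacings in Theorem \ref{thm:arcs} differ from those of independent points. If $n$ is a typical product of $k$ primes $\equiv1\pmod4$, the least angular gap has order $3^{-k}$, whereas $2^k$ independent points would give $4^{-k}$. The number $3$ plays the same role in the theorem of Maier and Tenenbaum \cite{MT} on close divisors.

\subsection{On the number of exceptional energy levels}
Write $S_N=S\cap(N/2,N]$.

\begin{theorem}\label{thm:exceptions}
Fix $0<u<1$ and $B>\frac14$, and let $r=(\log N)^A/\sqrt N$. Uniformly for $\frac14\le A\le B$, as $N\to\infty$,
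\begin{align}
\#\{n\in S_N:\Dc(n,r)>u\}&\sim\sum_{n\in S_N}\big(1-e^{-\ell(u)\rho_2(n)/r}\big),\label{eq:exc1}\\
\#\{n\in S_N:\delta_2(n)<1/r\}&\sim\sum_{n\in S_N}\big(1-e^{-\rho_2(n)/r}\big).\label{eq:exc2}
\end{align}
For fixed $A=\frac\alpha2\log3$, both quantities have order of magnitude
\[
\begin{cases}
N(\log N)^{\frac\alpha2-\frac\alpha2\log\alpha-1}(\log\log N)^{-1/2}&\text{if }1<\alpha<3,\\
N(\log N)^{\frac12-A}&\text{if }\alpha\ge3.
\end{cases}
\]
\end{theorem}

Refining a bound of Bourgain and Rudnick \cite{BR}, Granville and Wigman \cite[Theorem 1.4]{GW} counted the $n\le N$ with $\delta_2(n)<1/r$ when $A\ge17$. Theorem \ref{thm:exceptions} covers the smaller exponents (for $A<\frac14$ almost every level is exceptional). It shows that their order of magnitude persists exactly down to $A=\frac32\log3=1.647\ldots$.

\subsection{Outline of the paper}
In section \ref{sec:matrix} we express the mass in terms of clusters of lattice points and prove Theorem \ref{thm:all}. In section \ref{sec:deduce} we deduce Theorems \ref{thm:threshold}, \ref{thm:stairs} and \ref{thm:arcs} from two propositions on lattice points. Section \ref{sec:random} treats the random model of \cite[Remark 3.3]{GW} and \cite{KL}. The main task there is to show that clusters with additive structure, such as parallelograms, never appear before generic clusters of the same size. Section \ref{sec:transfer} transfers these results to the integers, with errors small enough to prove Theorem \ref{thm:exceptions} in section \ref{sec:exceptions}. Section \ref{sec:best} records what remains open.

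Implied constants may depend on fixed parameters such as $m,t,u,B$. We write $\|\cdot\|$ both for the operator norm of a matrix and for the distance to $0$ in $\T$.

\section{Proof of Theorem \ref{thm:all}}\label{sec:matrix}

We have $K(0)=1$, and the standard asymptotics of Bessel functions give
\begin{equation}\label{eq:K}
|K(t)|+|K'(t)|\ll(1+t)^{-3/2}\ll\sup_{t'\ge t}|K(t')|\qquad(t\ge0).
\end{equation}
For $\Cc\subseteq\Ec_n$ let $G_\Cc$ be the matrix $(K(r|\lambda-\lambda'|))_{\lambda,\lambda'\in\Cc}$, and put $G=G_{\Ec_n}$.

\begin{lemma}\label{lem:blocks}
The matrix $G$ is positive semidefinite, $\Mc(n,r)=\|G\|$ and $\Dc(n,r)=\|G-I\|$. For $1\le m<r_2(n)$, both
\[
\Mc(n,r)-\max_{|\Cc|=m}\|G_\Cc\|\qquad\text{and}\qquad\Dc(n,r)-\max_{|\Cc|=m}\|G_\Cc-I\|
\]
are non-negative and $O_m\big((r\delta_{m+1}(n))^{-3/2}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:all} assuming Lemma \ref{lem:blocks}]
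The cases $m=2$ and $m=1$ give
\begin{equation}\label{eq:sandwich}
|K(r\delta_2(n))|\le\Dc(n,r)\ll(r\delta_2(n))^{-3/2}.
\end{equation}
Now apply \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
The eigenspace is translation invariant, so we may take $x=0$. The mean of $e(\langle\zeta,y\rangle)$ over $B_0(r)$ is $K(r|\zeta|)$. Hence the mean of $|f|^2$ is the Hermitian form of $G$ at $(c_\lambda)$, as in \cite[Lemma 2.1]{GW}. The real and imaginary parts of an eigenfunction are eigenfunctions, so the extreme values of the Rayleigh quotient are attained by real $f$. This proves the first sentence. Non-negativity follows because $G_\Cc$ is a principal submatrix of $G$.

Put $h=\delta_{m+1}(n)/m$, and join two points of $\Ec_n$ if their distance is less than $h$. A connected set of $m+1$ points would have diameter less than $mh$, so every component has at most $m$ points. Write $G=G'+G''$, where $G'$ retains the entries within components. As $G'$ is block diagonal, $\|G'\|$ and $\|G'-I\|$ are at most the respective maxima in the statement.

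An arc shorter than $h$ contains at most $m$ points, so $O_m(2^j)$ points lie within $2^{j+1}h$ of any given point. By \eqref{eq:K}, the absolute row sums of $G''$ are
\[
\ll_m\sum_{j\ge0}2^j(2^jrh)^{-3/2}\ll(rh)^{-3/2}.
\]
Since $G''$ is symmetric, this also bounds its norm.
\end{proof}

\section{Proof of Theorems \ref{thm:threshold}, \ref{thm:stairs} and \ref{thm:arcs}}\label{sec:deduce}

\subsection{Prime factors of sums of two squares}\label{sec:standard}
Let $\omega(n)$ count the distinct primes $p\equiv1\pmod4$ dividing $n$, and put $\kappa(n)=\nu_2(n)/3^{\omega(n)}\ge1$. Throughout, $L=\log\log N$. For $j\in\{0,1\}$, the Dirichlet series of $\kappa(n)^jz^{\omega(n)}$ over $S$ is $\zeta_{\mathbb Q(i)}(s)^{z/2}$ times an Euler product that converges absolutely for $\Re s>\frac12$. The Selberg--Delange method \cite[Chapters II.5 and II.6]{Ten} therefore gives, uniformly for bounded complex $z$,
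\begin{equation}\label{eq:SD}
\sum_{n\in S,\ n\le x}\kappa(n)^jz^{\omega(n)}=x(\log x)^{z/2-1}\big(F_j(z)+O(1/\log x)\big),
\end{equation}
with $F_j$ entire and positive on $(0,\infty)$. It also gives the local law
\begin{equation}\label{eq:local}
\sum_{n\in S_N,\ \omega(n)=k}\kappa(n)^j\asymp\Pi_k:=\frac N{\log N}\frac{(L/2)^k}{k!}\qquad(L/10\le k\le10L).
\end{equation}
By \eqref{eq:SD}, $|S_N|\asymp N/\sqrt{\log N}$ and $\kappa$ has bounded mean on $S$. Taking $|z|=1$ shows that $\omega$ is asymptotically Gaussian on $S_N$, with mean and variance $L/2$. Since $\nu_m=(2^m-1)^\omega\kappa^{O_m(1)}$, we obtain \eqref{eq:rho}.

\subsection{Clusters}
Identify $\R^m/\R\one$ with $\R^{m-1}$ by $z\mapsto(z_j-z_m)_{j<m}$, where $\one=(1,\ldots,1)$. The permutations of the $m$ coordinates and the map $z\mapsto-z$ generate a group $\Gamma\subset GL_{m-1}(\Z)$ of order $g_m$. Call $E\subset\R^{m-1}$ \emph{admissible} if it is bounded, Jordan measurable, $\Gamma$-invariant and of positive volume. An \emph{$(E,R)$-cluster} is a tuple of distinct points $\lambda_1,\ldots,\lambda_m\in\Ec_n$ with
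\[
\big(R\arg(\lambda_j/\lambda_m)\big)_{j<m}\in E,
\]
the arguments being taken in $(-\pi,\pi]$. The next two propositions are proved in section \ref{sec:transfer}.

\begin{proposition}\label{prop:clusters}
Fix $m\ge2$, $t>0$ and an admissible $E$. The set of $n$ having an $(E,t\rho_m(n)\sqrt n)$-cluster has density $1-\exp\big(-|E|/(g_mt^{m-1})\big)$.
\end{proposition}

\begin{proposition}\label{prop:short}
Fix $0<A'<\frac12\log2$. For almost all $n$, every arc of angle $\vartheta\ge(\log n)^{-A'}$ contains $(1+o(1))r_2(n)\vartheta/2\pi$ points of $\Ec_n$, uniformly in the arc.
\end{proposition}

For $A'<\frac12\log\frac\pi2$, Proposition \ref{prop:short} follows from the discrepancy bound of K\'atai--K\"ornyei \cite{KK} and Erd\H os--Hall \cite{EH99}.

\begin{proof}[Proof of Theorem \ref{thm:arcs} assuming Proposition \ref{prop:clusters}]
Take $t=1$ and let $E$ be defined by $\max_{i,j\le m}|s_i-s_j|\le s$, where $s_m=0$. Splitting according to the least $s_j$ gives $|E|=ms^{m-1}$. By \eqref{eq:rho} the relevant angles tend to zero for almost all $n$, so chords and arcs are asymptotically equal. The result follows, as the limit is continuous in $s$.
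\end{proof}

The limit law in Theorem \ref{thm:arcs} has no mass at $0$ or $\infty$. Thus, for any function $r(n)$,
\begin{equation}\label{eq:tight}
r\delta_m\to\infty\iff r/\rho_m\to\infty,\qquad r\delta_m\to0\iff r/\rho_m\to0,
\end{equation}
where each limit is understood for almost all $n$.

\begin{proof}[Proof of Theorem \ref{thm:stairs} assuming Propositions \ref{prop:clusters} and \ref{prop:short}]
(1) By \eqref{eq:tight}, $r\delta_m\to0$ and $r\delta_{m+1}\to\infty$ for almost all $n$. If $|\Cc|=m$ then $\|G_\Cc\|\le m$, and for a set of least diameter all the entries of $G_\Cc$ tend to $1$. Apply Lemma \ref{lem:blocks}.

(2) A set of $m$ points of diameter $T$ splits into two non-empty parts at distance at least $T/m$. The matrix of values of $K$ at its mutual distances then has norm at most $m-1+O(T^{-3/2})$. Hence $E_m(u)$ is bounded, and any $m$-point set with $\|G_\Cc\|>u$ has diameter $O(1/r)$.

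The set $E_m(u)$ is open, $\Gamma$-invariant and contains $0$. The function $\det(uI-(K(s_i-s_j)))$ is real analytic, and is non-zero when the $s_i$ are far apart, so its zero set is null. Therefore $E_m(u)$ is admissible and $|E_m(u)|$ is continuous in $u$.

Suppose that $r\sqrt n\sim R\to\infty$. On a set of diameter $O(1/r)$ we have $r|\lambda_i-\lambda_j|=R|\arg(\lambda_i/\lambda_j)|+o(1)$. So for small fixed $\varepsilon>0$ and large $R$,
\begin{equation}\label{eq:implications}
\begin{split}
\text{an }(E_m(u+\varepsilon),R)\text{-cluster exists}&\implies\max_{|\Cc|=m}\|G_\Cc\|>u\\
&\implies\text{an }(E_m(u-\varepsilon),R)\text{-cluster exists}.
\end{split}
\end{equation}
Take $r=t\rho_m(n)$. By \eqref{eq:rho} and \eqref{eq:tight}, $r\delta_{m+1}\to\infty$ for almost all $n$, and then $\Mc(n,r)=\max_{|\Cc|=m}\|G_\Cc\|+o(1)$. Apply Proposition \ref{prop:clusters} and let $\varepsilon\to0$.

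(3) Choose $A<A'<\frac12\log2$. Put $R=r\sqrt n$, $J=\lfloor(\log n)^{A'}\rfloor$ and $h=2\pi R/J$, so that $h\to0$. Cut the circle into $J$ equal arcs, with midpoints $z_j$. For almost all $n$ the $j$th arc contains $n_j\sim r_2(n)/J$ lattice points, uniformly in $j$.

In the definition of $G$, move every point to the midpoint of its arc. By \eqref{eq:K}, an entry joining arcs that are $j$ steps apart changes by $O(h(1+hj)^{-3/2})$. Summing along rows, the norm changes by $O(r_2(n)/J)=o(r_2(n)/R)$. The new matrix has the same norm as $(\sqrt{n_in_j}\,K(r|z_i-z_j|))_{i,j}$. This norm is asymptotic to $r_2(n)/J$ times that of the circulant $(K(r|z_i-z_j|))_{i,j}$, whose eigenvalues are
\[
\sum_{-J/2<j\le J/2}K\Big(2R\sin\frac{\pi j}J\Big)e\Big(\frac{jl}J\Big)=\sum_{j\in\Z}K(hj)\,e\Big(\frac{jl}J\Big)+o(1/h),
\]
uniformly in $l$. Indeed, for fixed $T$ we have $2R\sin(\pi j/J)=hj+o(1)$ when $h|j|\le T$, while the other terms contribute $O(T^{-1/2}/h)$ to each sum. By Poisson summation the last sum equals
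\[
\frac2{\pi h}\max\big(0,1-\|l/J\|^2/h^2\big)^{1/2},
\]
which is largest at $l=0$. Thus $\|G\|\sim2r_2(n)/(\pi hJ)=r_2(n)/(\pi^2R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold} and Corollary \ref{cor:exponent}]
Part (1) follows from Theorem \ref{thm:all} and \eqref{eq:tight}. If $|\Cc|=2$ then $\|G_\Cc-I\|=\|G_\Cc\|-1$. So for $r=t\rho_2(n)$, Lemma \ref{lem:blocks} gives $\Dc=\Mc-1+o(1)$ for almost all $n$. As $|E_2(1+u)|=2\ell(u)$, part (2) follows from Theorem \ref{thm:stairs}(2).

By Theorem \ref{thm:arcs} and the bound for the mean of $\kappa$, the quantity
\[
\log(r\delta_2(n))-\big(\log(r\sqrt n)-\omega(n)\log3\big)
\]
is bounded outside a set of arbitrarily small upper density. The corollary now follows from \eqref{eq:sandwich} and the Gaussian law for $\omega$.
\end{proof}

\section{Clusters of random subset sums}\label{sec:random}

Let $\phi$ be uniformly distributed in $\T^k$. We study the $2^k$ points $x\cdot\phi$ with $x\in\{0,1\}^k$, using two elementary facts. First, if an integer vector $v$ is outside the span of integer vectors $v_1,\ldots,v_q$, then $v\cdot\phi$ is uniform and independent of $(v_i\cdot\phi)_{i\le q}$, as one sees by computing Fourier coefficients. Second, an affine subspace of dimension $b$ contains at most $2^b$ vectors with entries in $\{0,1\}$, since $b$ of the coordinates parametrise it (cf.\ Odlyzko \cite{Od}). We sort tuples of subset sums by a column space, a device also used by Ma and Tang \cite{MaT} for cyclic groups.

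\subsection{A Poisson law}
Fix $m\ge2$ and put $d=m-1$, $w=2^m-1$. The image of $\{0,1\}^m$ in $\R^m/\R\one=\R^d$ is the $\Gamma$-invariant set
\[
\Sigma=\{0,1\}^d\cup\{0,-1\}^d,\qquad|\Sigma|=w.
\]
We regard $\Sigma^k$ as the set of $d\times k$ matrices with columns in $\Sigma$. Let $\Xc\subset\Sigma^k$ consist of the matrices with rows $x^j-x^m$ $(j<m)$, where $x^1,\ldots,x^m\in\{0,1\}^k$ are distinct. Every matrix of rank $d$ in $\Sigma^k$ belongs to $\Xc$.

\begin{proposition}\label{prop:poisson}
Let $k\to\infty$, let $\Omega=\Omega(k)\subset\T^d$ be a $\Gamma$-invariant set of positive measure, and put $\mu=w^k|\Omega|/g_m$. If $m\ge3$, assume that $\mu\asymp1$ and that $\Omega\subset\Omega_0^d$ for some $\Omega_0\subset\T$ with $|\Omega_0|\le w^{-k/d}e^{o(k)}$. Then
\[
\Prob(X\phi\in\Omega\text{ for some }X\in\Xc)\sim1-e^{-\mu}.
\]
\end{proposition}

We need two lemmas. The first controls linear relations within a cluster, and the second controls relations between clusters.

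\begin{lemma}\label{lem:cube}
Let $V\subset\R^m$ be a subspace of dimension $b+1$, where $1\le b<d$. Suppose that $\one\in V$ and that no two coordinates agree identically on $V$. Then $|V\cap\{0,1\}^m|<w^{b/d}$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item If linear maps $T_1,\ldots,T_j$ of $\R^d$ satisfy $T_1\Sigma+\dots+T_j\Sigma=\Sigma$, then one of them lies in $\Gamma$ and the others vanish.
\item Let $\sigma$ be uniform in $\Sigma$, and let $T$ be a linear map on $\R^d$ of rank $s$, where $0<s<d$. Then the Shannon entropy of $T\sigma$ satisfies $H(T\sigma)>\frac sd\log w$.
\end{enumerate}
\end{lemma}

The possible large sizes of sections of the cube were found in \cite{MW,GJ}; Lemma \ref{lem:cube} weighs the size against the number of distinct coordinates. Entropy conditions on subspaces also govern the equal subset sums studied by Ford, Green and Koukoulopoulos \cite{FGK}.

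\begin{proof}[Proof of Proposition \ref{prop:poisson} assuming Lemmas \ref{lem:cube} and \ref{lem:entropy}]
Passing to subsequences, we may assume that $\mu$ converges in $[0,\infty]$. If $m=2$, then $\Xc$ consists of $(3^k-1)/2$ pairs $\pm X$, and the corresponding events are pairwise independent. If $\mu'\sim\mu$ is the sum of their probabilities, the first two moments show that their union has probability between $\mu'/(1+\mu')$ and $\min(1,\mu')$. This settles the cases $\mu\to0$ and $\mu\to\infty$. So assume $\mu\asymp1$, and take $\Omega_0=\Omega$ if $m=2$. Below, $c>0$ denotes constants independent of $k$.

If a collection of matrices has joint row rank $b$, then the probability that they all send $\phi$ into $\Omega$ is at most
\begin{equation}\label{eq:rank}
|\Omega_0|^b\le w^{-kb/d}e^{o(k)}.
\end{equation}
Let $X\in\Xc$ have rank $b<d$. Its column space is spanned by elements of $\Sigma$, so there are $O(1)$ possibilities for it. Its preimage in $\R^m$ satisfies the hypotheses of Lemma \ref{lem:cube}, because the $x^j$ are distinct. Hence there are $O(w^{kb/d}e^{-ck})$ such $X$, and by \eqref{eq:rank} we may discard them.

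Call $X\in\Sigma^k$ \emph{typical} if each element of $\Sigma$ occurs as a column a number of times within $k^{2/3}$ of $k/w$. All but $o(w^k)$ matrices are typical, so the atypical matrices of rank $d$ contribute $o(w^k)|\Omega|=o(1)$. For large $k$, typical matrices have rank $d$ and $\Gamma$ acts freely on them. Let $Z$ count the orbits of typical $X$ with $X\phi\in\Omega$. By the method of moments it suffices to prove, for each fixed $q$, that
\[
\E\,Z(Z-1)\cdots(Z-q+1)=g_m^{-q}\sum_{X_1,\ldots,X_q}\Prob(X_i\phi\in\Omega\text{ for all }i)=\mu^q+o(1).
\]
Here the $X_i$ are typical and lie in distinct orbits.

Almost every element of $(\Sigma^k)^q$ has all of $\Sigma^q$ among its stacked columns, and so has joint rank $qd$. The terms of rank $qd$ therefore contribute $\mu^q+o(1)$. By \eqref{eq:rank}, it remains to show that there are $O(w^{kb/d}e^{-ck})$ terms of rank $b<qd$.

Fix the column space of the stacked matrix, in one of $O(1)$ ways. This fixes all linear relations among the rows. Let $s_i$ be the dimension of the intersection of the row space of $X_i$ with the span of the earlier rows, so that $b=\sum_i(d-s_i)$. There is a fixed map $T_i$ of rank $s_i$ such that $X_1,\ldots,X_{i-1}$ determine $T_iX_i$. Given one typical solution $X_i$, any other is obtained by moving each column within its fibre of $T_i$ in $\Sigma$. The product of the sizes of these fibres is
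\[
\exp\big(k(\log w-H(T_i\sigma))+O(k^{2/3})\big)\le w^{k(d-s_i)/d}e^{O(k^{2/3})}.
\]
If $0<s_i<d$ for some $i$, Lemma \ref{lem:entropy}(2) saves a further factor $e^{-ck}$, as required.

Otherwise every $s_i$ is $0$ or $d$. Let $i$ be the first index with $s_i=d$, so that $X_i=\sum_{l<i}T'_lX_l$ for fixed maps $T'_l$. Suppose that $\sum_{l<i}T'_l\Sigma\subset\Sigma$. Then equality holds, since every element of $\Sigma$ is a column of $X_i$. By Lemma \ref{lem:entropy}(1), $X_i$ is in the orbit of an earlier matrix, which is excluded. Hence some fixed element of $\Sigma^{i-1}$ never occurs as a stacked column of $X_1,\ldots,X_{i-1}$. This leaves at most $(w^{i-1}-1)^k$ choices for these matrices, and again saves a factor $e^{-ck}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
Let $W=V\cap\{0,1\}^m$. As $w>2^d$, we may assume that $|W|>2^b$. Choose coordinates $z_0,\ldots,z_b$ parametrising $V$. The other $j=d-b$ coordinates are linear forms $F_1,\ldots,F_j$ in these, each with coefficient sum $1$. We identify $W$ with the subset of $\{0,1\}^{b+1}$ on which every $F_l$ lies in $\{0,1\}$.

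This cube has $2^b$ disjoint edges in each direction, and at least $|W|-2^b>0$ of them have both ends in $W$. So all coefficients of the $F_l$ lie in $\{0,\pm1\}$. Since $F_l$ has coefficient sum $1$ and is not one of the $z_i$, it involves at least three variables. Thus $b\ge2$, $m\ge4$, and some variable $z_i$ occurs in $h$ forms, where
\[
h\ge\frac{3j}{b+1}\ge\frac{2j}b.
\]

Write these forms as $\pm z_i+F'_l$. If two of the $m$ coordinate forms were congruent modulo $2$, they would agree on $W$. As $W$ is more than half of the cube, they would agree identically. So the $h$ forms $F'_l$ are distinct and non-zero modulo $2$, and the lattice they generate has rank at least $\log_2(h+1)$. On an edge in direction $i$ with both ends in $W$, the value of $F'_l$ is forced: it is $0$ for the sign $+$ and $1$ for the sign $-$. There are therefore at most $2^b/(h+1)$ such edges, so $|W|\le2^b(1+\frac1{h+1})$.

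Now $d/b\le1+h/2$, and $(1+1/x)^{x+1}$ is decreasing. Hence
\[
\frac{|W|^{d/b}}{2^d}\le\Big(1+\frac1{h+1}\Big)^{1+h/2}\le\Big(\frac32\Big)^{3/2}<\frac{15}8\le\frac w{2^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
(1) Each non-zero point of $\Sigma$ is an extreme point of its convex hull. Indeed, if it is the image of the indicator of $Q\subset\{1,\ldots,m\}$, then it is the unique maximiser of $\frac1{|Q|}\sum_{i\in Q}z_i-\frac1{m-|Q|}\sum_{i\notin Q}z_i$. Each $T_i\Sigma$ is symmetric and contains $0$. If two of these sets contained non-zero points $v$ and $v'$ respectively, then $v$ and $v\pm v'$ would lie in $\Sigma$, which is impossible. So only one map $T$ is non-zero, and $T\Sigma=\Sigma$.

For $m=2$ this gives $T=\pm1$. For $m\ge3$, the images $u_1,\ldots,u_m$ of the standard basis vectors are pairwise non-parallel. The convex hull of $\Sigma$ is the sum of the segments $[0,u_i]$, so its edge vectors are the $\pm u_i$. Thus $T$ permutes the $u_i$ up to sign. The signs all agree, because every linear relation among the $u_i$ is a multiple of $\sum u_i=0$. Hence $T\in\Gamma$.

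(2) We use the argument behind the Harder--Narasimhan filtration. For a space $U$ of linear forms on $\R^d$, put
\[
h(U)=H\big((F(\sigma))_{F\in U}\big)-\frac{\dim U}d\log w.
\]
This function takes finitely many values, and vanishes on the zero space and on the whole dual space. By the submodularity of entropy, $h(U+U')+h(U\cap U')\le h(U)+h(U')$. So the minimisers of $h$ are closed under sums and intersections. The sum of all minimisers is a $\Gamma$-invariant minimiser, and $\Gamma$ acts irreducibly. The minimum is therefore $0$.

Suppose that there is a proper non-zero minimiser, and take one of least dimension. Its translates under $\Gamma$ span the dual space, and each translate either lies in, or meets trivially, any given minimiser. Hence the dual space is a direct sum of $j\ge2$ translates. Let $T_1,\ldots,T_j$ be the projections of the dual decomposition of $\R^d$. Then $\sum_iH(T_i\sigma)=\log w=H(\sigma)$, so the $T_i\sigma$ are independent. This gives $\Sigma=T_1\Sigma+\dots+T_j\Sigma$, contradicting (1).
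\end{proof}

\subsection{Arcs longer than the mean spacing}
The next lemma is an analogue for the circle of a theorem of Erd\H os and Hall \cite{EH76} on finite groups.

\begin{lemma}\label{lem:uniform}
Fix $0<c<1$. With probability $1-o(1)$ as $k\to\infty$, every arc $I\subset\T$ with $|I|\ge2^{-(1-c)k}$ contains $(1+O(1/k))2^k|I|$ of the points $x\cdot\phi$.
\end{lemma}

\begin{proof}
Let $J=\lfloor2^{(1-c/2)k}\rfloor$ and $\mu=2^k/J\ge2^{ck/2}$. Take a further independent uniform $\phi_0\in\T$, and put
\[
Z=\sum_{x\in\{0,1\}^k}\big(1_{[0,1/J)}(\phi_0+x\cdot\phi)-1/J\big).
\]
We claim that $\E Z^q\ll\mu^q4^{-k}$ for a large fixed even $q$. Then $\Prob(|Z|>\mu/k)\ll k^q4^{-k}$, and a union bound over the $J$ arcs $[j/J,(j+1)/J)-\phi_0$ proves the lemma.

Expand $\E Z^q$. A term corresponds to a matrix with rows $(1,x^1),\ldots,(1,x^q)$. There are $O(1)$ possible column spaces $V\subset\R^q$; fix one, of dimension $b$. It accounts for at most $|V\cap\{0,1\}^q|^k\le2^{bk}$ terms, each of absolute value at most $(2/J)^b$. Put $s=\lceil4/c\rceil$. If $b\le q-s$, the contribution is $\ll\mu^{q-s}\le\mu^q4^{-k}$.

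If $b>q-s$, choose $b$ coordinates parametrising $V$, and write the other $q-b<s$ as linear forms in them. The terms vanish unless each row is in the span of the others, so we may assume that each of the $b$ variables occurs in some form. One form then involves at least $(q-s)/s$ variables. By the Erd\H os--Littlewood--Offord inequality \cite{Er}, a form in $l$ variables with non-zero coefficients takes any given value on a proportion $O(l^{-1/2})$ of the cube. So $|V\cap\{0,1\}^q|\le2^b/4$ if $q$ is large, and the claim follows.
\end{proof}

\section{Close lattice points on a typical circle}\label{sec:transfer}

\subsection{The structure of the angles}
For non-zero $\lambda\in\Z[i]$ put $\theta(\lambda)=\frac2\pi\arg\lambda\in\T$. The set $\Theta_n=\theta(\Ec_n)$ has $r_2(n)/4$ elements, and $\Theta_n=-\Theta_n$. For $p\equiv1\pmod4$ choose a Gaussian prime $\varpi_p$ of norm $p$, and put $\psi_p=2\theta(\varpi_p)$. By unique factorisation the $\psi_p$ satisfy no non-trivial integer relation in $\T$, and $\Theta_n$ is a translate of
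\begin{equation}\label{eq:angles}
\Big\{\sum_pc_p\psi_p:0\le c_p\le e_p\Big\},\qquad\text{where }p^{e_p}\|n.
\end{equation}
Exactly $(e+1)^m-e^m$ elements of $\{0,\ldots,e\}^m$ have least entry $0$. Hence the $\Gamma$-invariant set
\[
\Delta_n^{(m)}=\{(\theta_m-\theta_j)_{j<m}:\theta_1,\ldots,\theta_m\in\Theta_n\}
\]
has $\nu_m(n)$ elements. We write $\Delta_n=\Delta_n^{(2)}=\Theta_n-\Theta_n$.

\subsection{Separating small and large primes}
For large $N$ put
\[
y=\exp(L^6),\qquad Y=\exp(L^9),\qquad\eta=\exp(-L^2),\qquad\xi=(\log N)^{-1/10}.
\]
Note that $\eta$ is smaller than any fixed negative power of $\log N$. For $j\ge0$ let $\Pc_j$ be the set of primes $p\equiv1\pmod4$ in $(y(1+\eta)^j,y(1+\eta)^{j+1}]$. Let $\Ac$ be the set of $a\in S$ with no prime factor in any $\Pc_j$. A \emph{box} is a subset of $S_N$ of the form
\[
\Bc=\{ap_1\cdots p_k:p_i\in\Pc_{j_i}\},\qquad a\in\Ac,\quad a\le Y,\quad j_1<\dots<j_k.
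\]
Distinct boxes are disjoint, and $\nu_m(n)=\nu_m(a)(2^m-1)^k$ is constant on each.

\begin{lemma}\label{lem:boxes}
The boxes cover all but $O(\eta N\log N)$ elements of $S_N$. A uniformly random $n$ in a box can be coupled with $\psi,\phi\in\T^k$ so that $\phi$ is uniform, $\|\psi_i-\phi_i\|\le\eta$ for all $i$, and $\Theta_n$ is a translate of
\[
\{\gamma+x\cdot\psi:\gamma\in\Theta_a,\ x\in\{0,1\}^k\},
\]
these sums being distinct.
\end{lemma}

\begin{proof}
Factor $n\in S_N$ as an element $a\in\Ac$ times $k\le\log N$ primes from the sets $\Pc_j$. By Rankin's trick,
\[
\sum_{a\in\Ac,\ a>Y}\frac1a\le Y^{-1/\log y}\sum_{a\in\Ac}a^{-1+1/\log y}\ll e^{-L^3}L^{O(1)},
\]
so $a>Y$ for $O(\eta N)$ values of $n$. Since $\sum_{p\in\Pc_j}1/p\le2\eta$, there are $O(\eta NL)$ values of $n$ divisible by a product of two primes, possibly equal, from one $\Pc_j$. For the remaining $n$, varying each $p_i$ within its set changes $n$ by a factor $1+O(\eta\log N)$. So $n$ lies in a box unless it is within $O(\eta N\log N)$ of $N/2$ or $N$.

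By a theorem of Kubilius \cite{Ku}, the number of Gaussian primes of norm at most $x$ in a sector of angle $\vartheta$ is
\[
\frac{2\vartheta}\pi\operatorname{Li}(x)+O\big(x\exp(-c\sqrt{\log x})\big),
\]
uniformly in the sector, with $c>0$ absolute. In a box the $p_i$ are independent. Choose $\varpi_i$ uniformly among the Gaussian primes of norm $p_i$, and put $\psi_i=2\theta(\varpi_i)$. The distribution function of $\psi_i$ on $[0,1)$ differs from the uniform one by $O(\eta^{-1}e^{-cL^3}\log y)$, which is at most $\eta$. We may therefore realise $\psi_i$ as the quantile transform of a uniform $\phi_i$, independently for each $i$, and then $\|\psi_i-\phi_i\|\le\eta$. The description of $\Theta_n$ is \eqref{eq:angles}.
\end{proof}

Call $a\in\Ac$, $a\le Y$, \emph{good} if $\nu_2(a)\le e^{\sqrt L}$ and distinct elements of $\Delta_a$ are at least $\xi$ apart, and \emph{bad} otherwise. A box is \emph{good} if $a$ is good and $k\ge L/10$.

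\begin{lemma}\label{lem:bad}
Uniformly for $0\le s\le1$, the sum of $\nu_2(n)^s$ over all $n$ in boxes with $a$ bad is $O\big(e^{-\sqrt L/2}N(\log N)^{3^s/2-1}\big)$.
\end{lemma}

\begin{proof}
As $\nu_2^s\le\kappa\,3^{s\omega}$, estimate \eqref{eq:SD} bounds the contribution of each $a$ by $O\big(\nu_2(a)a^{-1}N(\log N)^{3^s/2-1}\big)$. So it suffices to prove that $\sum_{a\text{ bad}}\nu_2(a)/a\ll e^{-\sqrt L/2}$. We have
\begin{equation}\label{eq:second}
\sum_{a\le Y}\frac{\nu_2(a)^2}a\le\prod_{p\le Y}\big(1+O(1/p)\big)\le L^{O(1)},
\end{equation}
which deals with the $a$ having $\nu_2(a)>e^{\sqrt L}$.

If $\Delta_a$ is not $\xi$-separated, then $0<\|\sum c_p\psi_p\|<\xi$ for some integers $|c_p|\le2e_p$, where $p^{e_p}\|a$. Write $c_p=c'_p+2c''_p$ with $|c'_p|+|c''_p|\le e_p$. This gives $\beta_1,\beta_2\in\Z[i]$ such that $|\beta_1\beta_2|^2$ divides $a$ and
\[
0<\|2\theta(\beta_1\beta_2^2)\|<\xi.
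\]
A non-zero value of $\|2\theta(\beta)\|$ is $\gg1/|\beta|$, so the larger of $\beta_1,\beta_2$ has modulus $\gg\xi^{-1/3}$. Given the smaller, the larger lies in $O(1)$ sectors of angle $O(\xi)$. These contain $O(\xi T^2+T)$ Gaussian integers of modulus at most $T$, for $T\ge1$. Summing dyadically over the larger, and then over the smaller and the cofactor, we find that the sum of $1/a$ over such $a$ is
\[
\ll(\xi\log Y+\xi^{1/3})(\log Y)^2\ll(\log N)^{-1/40}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:second} complete the proof.
\end{proof}

\subsection{Proof of Propositions \ref{prop:clusters} and \ref{prop:short}}

\begin{lemma}\label{lem:goodbox}
Fix $m\ge2$, $B>0$ and an admissible $E$. Let $\Bc$ be a good box, let $\frac12(\log N)^{1/4}\le R\le(\log N)^B$, and put
\[
\mu=\frac{|E|\,\nu_m(n)}{g_m}\Big(\frac2{\pi R}\Big)^{m-1}\qquad(n\in\Bc).
\]
If $m\ge3$, assume that $\mu\asymp1$. Then the proportion of $n\in\Bc$ having an $(E,R)$-cluster is $(1+o(1))(1-e^{-\mu})$, uniformly as $N\to\infty$.
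\end{lemma}

\begin{proof}
A cluster exists exactly when there are distinct $\theta_1,\ldots,\theta_m\in\Theta_n$ with $(\theta_j-\theta_m)_{j<m}\in\frac2{\pi R}E$ in $\T^d$. After a translation, write $\theta_j=\gamma_j+x^j\cdot\psi$ as in Lemma \ref{lem:boxes}. Since $a$ is good and $1/R=o(\xi)$, the $x^j$ must be distinct. Conversely, distinct $x^j$ give distinct points. So a cluster exists if and only if
\[
X\psi\in\Omega(E):=\Delta_a^{(m)}+\frac2{\pi R}E\qquad\text{for some }X\in\Xc.
\]
The set $\Omega(E)$ is $\Gamma$-invariant. As $\Delta_a^{(m)}\subset\Delta_a^d$, it is a disjoint union of $\nu_m(a)$ translates of $\frac2{\pi R}E$, and so $w^k|\Omega(E)|/g_m=\mu$. Also $\Omega(E)\subset\Omega_0^d$, where $\Omega_0$ is an $O(1/R)$-neighbourhood of $\Delta_a$. If $\mu\asymp1$ then $R\gg w^{k/d}$, so
\[
|\Omega_0|\ll e^{\sqrt L}w^{-k/d}=w^{-k/d}e^{o(k)}.
\]

Replacing $\psi$ by $\phi$ moves $X\psi$ by $O(k\eta)=o(1/R)$. Let $E^-\subset E\subset E^+$ be the inner and outer $\varepsilon$-approximations to $E$ in a $\Gamma$-invariant norm. For large $N$, our event lies between the events of Proposition \ref{prop:poisson} for $\Omega(E^-)$ and $\Omega(E^+)$. Apply that proposition and let $\varepsilon\to0$, using $|E^\pm|\to|E|$ and the fact that $(1-e^{-c\mu})/(1-e^{-\mu})$ lies between $1$ and $c$.
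\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:clusters} and \ref{prop:short}]
By Lemma \ref{lem:boxes}, Lemma \ref{lem:bad} with $s=0$, and the Gaussian law for $\omega$, all but $o(|S_N|)$ elements of $S_N$ lie in good boxes with $k\sim L/2$. Here we use that $\omega(a)\le\sqrt L$ for good $a$.

On such a box $R=t\rho_m(n)\sqrt n$ is constant and equals $(\log N)^{A_m+o(1)}$. Lemma \ref{lem:goodbox} applies with $\mu=|E|/(g_mt^{m-1})$, and gives Proposition \ref{prop:clusters} on $S_N$.

Up to displacements of at most $k\eta$, the set $\Theta_n$ consists of $r_2(a)/4$ translates of the points $x\cdot\phi$. Lemma \ref{lem:uniform}, with $c$ chosen so that $\frac{1-c}2\log2>A'$, gives Proposition \ref{prop:short} on $S_N$. Finally, sum over dyadic ranges.
\end{proof}

\section{Proof of Theorem \ref{thm:exceptions}}\label{sec:exceptions}

Put $R=(\log N)^A$ and $\alpha=2A/\log3$, so that $R=3^{\alpha L/2}$. The right-hand sides of \eqref{eq:exc1} and \eqref{eq:exc2} are comparable, term by term, with
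\[
W=\sum_{n\in S_N}\min(1,\nu_2(n)/R).
\]

\subsection{The size of the main term}
Since $A_2>\frac14$ and $R\ge(\log N)^{1/4}$, \eqref{eq:rho} gives
\begin{equation}\label{eq:W1}
W\gg|S_N|(\log N)^{1/4}/R.
\end{equation}
By \eqref{eq:local}, the $n$ with $\omega(n)=k$ contribute $\asymp W_k:=\Pi_k\min(1,3^k/R)$ to $W$, for $L/10\le k\le10L$. Let $z=3^s$ be the point of $[1,3]$ nearest to $\alpha$, and take $k=\lfloor zL/2\rfloor$. Then $\min(1,3^k/R)\asymp(3^k/R)^s$, so Stirling's formula gives
\begin{equation}\label{eq:W2}
W\gg W_k\asymp L^{-1/2}R^{-s}N(\log N)^{3^s/2-1}.
\end{equation}

If $1<\alpha<3$ is fixed, then $W_k$ decays geometrically on both sides of $k=\alpha L/2$. By \eqref{eq:SD} at $z=1$ and $z=3$, the $n$ with $\omega(n)<L/2$ or $\omega(n)>3L/2$ contribute
\[
\ll\frac{3^{L/2}}R\frac N{\sqrt{\log N}}+3^{-3L/2}N\sqrt{\log N}\ll\sqrt L\,\big(W_{\lfloor L/2\rfloor}+W_{\lfloor3L/2\rfloor}\big),
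\]
which is negligible. So \eqref{eq:W2} gives the true order of $W$, and this is the order stated in the theorem.

If $\alpha\ge3$, then $W\le R^{-1}\sum_{n\in S_N}\nu_2(n)\ll N\sqrt{\log N}/R$ by \eqref{eq:SD}. The terms with $3L/2-\sqrt L\le k\le3L/2$ give a matching lower bound.

\subsection{Integers outside the good boxes}
We show that these contribute $o(W)$ to both sides of \eqref{eq:exc1} and \eqref{eq:exc2}. By Lemma \ref{lem:boxes} and \eqref{eq:W1}, only $o(W)$ integers lie in no box. Boxes with $a$ bad contribute $o(W)$ to $W$, by Lemma \ref{lem:bad}, \eqref{eq:W2} and the inequality $\min(1,x)\le x^s$. If $a$ is good and $k<L/10$, then $\nu_2(n)\le(\log N)^{1/5}$, and \eqref{eq:W1} applies. This deals with the right-hand sides.

By \eqref{eq:sandwich}, each $n$ counted on the left has $r\delta_2(n)\ll1$. In a box, this leaves two possibilities. The first is that $X\phi$ is within $O(1/R)$ of $\Delta_a$ for some non-zero $X\in\{0,\pm1\}^k$. This has probability $O(\min(1,\nu_2(n)/R))$, so it is covered by the previous paragraph.

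The second is that $\Delta_a$ has a non-zero element of size $O(1/R)$. Then $|\beta|^2$ divides $a$ for some $\beta\in\Z[i]$ with $0<\|2\theta(\beta)\|\ll1/R$. If $|\beta|\le T$, its distance from one of the axes or diagonals is a non-zero multiple of $1$ or $1/\sqrt2$, and is $O(T/R)$. So there are $O(T^2/R)$ such $\beta$. The sum of $1/a$ over these $a$ is therefore $O((\log Y)^2/R)$. By \eqref{eq:SD} they account for $O(|S_N|L^{18}/R)$ integers $n$, which is $o(W)$ by \eqref{eq:W1}.

\subsection{The good boxes}
On a good box we have $r\sqrt n=(1+o(1))R'$ for a constant $R'\in[R/2,R]$. Lemma \ref{lem:goodbox} at scale $R'$, with $m=2$ and $E=(1\pm\varepsilon)[-1,1]$, gives \eqref{eq:exc2}.

For \eqref{eq:exc1}, let $\mu$ be the value of $\ell(u)\rho_2(n)/r$ at some point of the box. By Lemma \ref{lem:blocks} and \eqref{eq:implications}, an $(E_2(1+u+\varepsilon),R')$-cluster forces $\Dc(n,r)>u$. So by Lemma \ref{lem:goodbox} the proportion of $n$ with $\Dc(n,r)>u$ is at least $(1-o(1))(1-e^{-\mu})$.

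The matching upper bound is trivial if $\mu\to\infty$, so suppose that $\mu\ll1$. If $\Dc(n,r)>u$, then by Lemma \ref{lem:blocks} and \eqref{eq:implications} either there is an $(E_2(1+u-\varepsilon),R')$-cluster, or $r\delta_3(n)\le L$. Lemma \ref{lem:goodbox} handles the first case. In the second case the three points have distinct vectors $x^1,x^2,x^3\in\{0,1\}^k$, because $L/R=o(\xi)$. Three vertices of a cube are never collinear, so the matrix with rows $x^1-x^3$ and $x^2-x^3$ has rank two. There are at most $7^k$ such matrices, and each row must send $\phi$ to within $O(L/R)$ of $\Delta_a$. This case therefore has probability
\[
\ll7^k\big(\nu_2(a)L/R\big)^2\ll(7/9)^kL^2\mu^2=o(\mu).
\]
Letting $\varepsilon\to0$ and summing over the good boxes completes the proof. \qed

\section{Best possible?}\label{sec:best}

The threshold in Theorem \ref{thm:threshold} is both necessary and sufficient. Theorem \ref{thm:exceptions} shows that an infinite exceptional set is unavoidable at every logarithmic scale.

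For $r=(\log n)^A/\sqrt n$, Corollary \ref{cor:exponent} and Theorem \ref{thm:stairs} describe $\Mc(n,r)$ throughout $A>0$, except at the point $A=\frac12\log2$ where the transitions accumulate. There $\Mc(n,r)\to\infty$ for almost all $n$, by Theorem \ref{thm:arcs} and Lemma \ref{lem:blocks}. Covering a ball by smaller ones shows that $\Mc(n,r)\ll\Mc(n,r')$ for $r'\le r$, so Theorem \ref{thm:stairs}(3) also gives $\Mc(n,r)=(\log n)^{o(1)}$. We have not determined the true order at this exponent. By our method, that would require Proposition \ref{prop:poisson} with $m$ growing with $k$.

\end{document}
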